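\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}

\newcommand{\lid}{\chi_{lid}}
\newcommand{\wcol}{\mathrm{wcol}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\clac}{\mathscr{C}}

\renewenvironment{proof}{\par\noindent\textbf{Proof.} }{\hfill$\Box$\medskip}
\newenvironment{proofof}[1]{\par\noindent\textbf{Proof of #1.} }{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Locally identifying coloring in graphs of bounded weak coloring number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  In a \emph{locally identifying} coloring, adjacent vertices get different
  colors and, unless they are twins, their closed neighborhoods get different
  sets of colors. Gon\c{c}alves, Parreau and Pinlou proved that every class of
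  bounded expansion has such colorings with a bounded number of colors. We give
  a short proof of this theorem, in which a single auxiliary graph is colored
  greedily. It uses fewer than $2k(k+1)$ colors, where $k$ is the weak
  $3$-coloring number. The same argument turns their exponential bound in terms
  of low tree-depth colorings into a cubic one, and lowers their bound for
  planar graphs from $1280$ to $699$.
\end{abstract}

\section{Introduction}

A proper vertex-coloring $c$ of a graph $G$ is \emph{locally identifying} (a
\emph{lid-coloring}) if $c(N[u])\neq c(N[v])$ for every edge $uv$ whose ends
have different closed neighborhoods $N[u]$ and $N[v]$. The least number of
colors in such a coloring is the \emph{lid-chromatic number} $\lid(G)$.

This parameter is due to Esperet et al.~\cite{EGMOP12}, who asked whether it is
bounded on planar graphs. Foucaud et al.~\cite{FHLPP12} showed that it is at
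most quadratic in the maximum degree. Gon\c{c}alves, Parreau and
Pinlou~\cite{GPP13} settled the question by proving that $\lid$ is bounded on
every class of bounded expansion. They first establish
$\lid(G)\le 2\,\td(G)-1$ by an induction on the tree-depth that relies on
Bondy's theorem~\cite{B72}. They then multiply together one lid-coloring for
each triple of classes of a low tree-depth coloring. A separate argument, using
the Four Color Theorem, gives them $1280$ colors for planar graphs. We know of
no other proof of their theorem.

In Section~\ref{sec:be}, we prove it directly from a vertex ordering. The
starting point is that, however large the degree of a vertex, a few vertices
suffice to tell it apart from all its non-twin neighbors. Keeping the colors of
these vertices away from the right places takes a bounded number of constraints
per vertex, and greedy coloring satisfies them all. The proof uses neither the
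induction on tree-depth, nor Bondy's theorem, nor a product of colorings. Its
only outside ingredient is Zhu's characterization of bounded
expansion~\cite{Z09}, which takes the place of the characterization by low
tree-depth colorings cited in~\cite{GPP13}.

Two earlier ideas lie behind this proof. Small distinguishing sets are used, for
cliques, in~\cite{EGMOP12,GPP13}. Reserving the color of a designated vertex
along an ordering is how Hickingbotham~\cite{H22} bounds the proper
conflict-free chromatic number; see also Liu~\cite{L22} and Goetze and
Ueckerdt~\cite{GU25}.

The last two sections are quantitative, and the proof above does not depend on
them. In Section~\ref{sec:td}, we recover and improve the bound
of~\cite{GPP13} in terms of low tree-depth colorings. In
Section~\ref{sec:minor}, we give explicit bounds for minor closed classes. We
begin with some notation and two elementary lemmas.

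\section{Notation and preliminary results}

Graphs are finite and simple. Two vertices $u,v$ of $G=(V,E)$ are \emph{twins}
if $N[u]=N[v]$. A vertex \emph{distinguishes} the edge $uv$ if it lies in
exactly one of $N[u]$ and $N[v]$. Under a coloring $c$, a vertex $u$
\emph{sees} the colors of $c(N[u])$, and an edge is \emph{separated} if its ends
see different sets of colors.

Given a linear order on $V$, let $R_r(x)$ be the set of vertices $y$ that are
joined to $x$ by a path with at most $r$ edges whose smallest vertex is $y$. In
particular $x\in R_r(x)$. The \emph{weak $r$-coloring number} $\wcol_r(G)$,
defined by Kierstead and Yang~\cite{KY03}, is the minimum of
$\max_x|R_r(x)|$ over all orders. We write $R=R_3$. By definition,
\begin{equation}\label{eq:min}
  \text{if $G[X]$ is connected and $|X|\le 4$, then $\min X\in R(x)$ for all
  $x\in X$.}
\end{equation}

A \emph{constraint map of size $m$} assigns to each vertex $x$ a set $F(x)$ of
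at most $m$ vertices, with $x\in F(x)$. A coloring $c$ \emph{respects} $F$ if
$c(x)\ne c(y)$ whenever $y\in F(x)\setminus\{x\}$. The first lemma is folklore.

\begin{lemma}\label{lem:greedy}
  Every constraint map of size $m$ is respected by a coloring with at most
  $2m-1$ colors.
\end{lemma}

\begin{proof}
  Form a graph by joining each $x$ to the other vertices of $F(x)$. A subgraph
  on $n$ vertices has at most $(m-1)n$ edges, hence a vertex of degree at most
  $2m-2$. So this graph can be colored greedily with $2m-1$ colors.
\end{proof}

A \emph{witness set} of $u$ is a set $S(u)\subseteq V$ that contains $u$ and,
for each neighbor $v$ that is not a twin of $u$, a vertex distinguishing $uv$.

\begin{lemma}\label{lem:witness}
  If $G[N[u]]$ has a vertex of degree at most $d$, then $u$ has a witness set of
  size at most $d+2$. In particular, every vertex has a witness set of size at
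  most $\wcol_3(G)+1$.
\end{lemma}

\begin{proof}
  Let $z$ be such a vertex. It distinguishes every edge $uv$ with
  $v\notin N[z]$. As $N[u]\cap N[z]$ contains $u$ and at most $d$ other
  vertices, at most $d$ edges $uv$ remain. Take $u$, $z$, and one distinguishing
  vertex for each remaining edge that has one.

  For the second statement, let $z=\max N[u]$ in an order attaining
  $\wcol_3(G)$. Its neighbors in $G[N[u]]$ lie in $R(z)\setminus\{z\}$, so we
  may take $d=\wcol_3(G)-1$.
\end{proof}

\section{Bounded expansion classes of graphs}\label{sec:be}

A class $\clac$ has \emph{bounded expansion}~\cite{NO08} if, for each $r$, there
is a bound on the average degree of the graphs obtained from subgraphs of
members of $\clac$ by contracting disjoint connected subgraphs of radius at most
$r$.

We first show that small witness sets reduce lid-coloring to respecting a small
constraint map.

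\begin{proposition}\label{prop:main}
  Suppose that $\wcol_3(G)\le k$ and that every vertex of $G$ has a witness set
  of size at most $s$. Then there is a constraint map $F$ of size $ks$ such that
  every coloring respecting $F$ is a lid-coloring of $G$.
\end{proposition}

By Lemma~\ref{lem:greedy}, such a graph satisfies $\lid(G)\le 2ks-1$, and by
Lemma~\ref{lem:witness} we can always take $s=k+1$. This gives the following
bound.

\begin{theorem}\label{thm:main}
  If $\wcol_3(G)\le k$, then $\lid(G)\le 2k(k+1)-1$.
\end{theorem}

Weak coloring numbers characterize bounded expansion:

\begin{theorem}[Zhu~\cite{Z09}]\label{thm:zhu}
  A class $\clac$ has bounded expansion if and only if, for every $r$, the
  parameter $\wcol_r$ is bounded on $\clac$.
\end{theorem}

Taking $r=3$, we obtain the theorem of Gon\c{c}alves, Parreau and Pinlou.

\begin{corollary}[\cite{GPP13}]\label{cor:main}
  The lid-chromatic number is bounded on every class of bounded expansion.
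\end{corollary}

The radius $3$ in Theorem~\ref{thm:main} cannot be lowered. Subdividing every
edge of $K_n$ twice gives a graph with $\lid\ge n$~\cite{EGMOP12}, and ordering
its original vertices first shows that $\wcol_2\le 4$.

\medskip

It remains to prove the proposition.

\medskip

\begin{proofof}{Proposition~\ref{prop:main}}
  Fix an order in which every set $R(x)$ has size at most $k$, and fix witness
  sets $S(t)$ of size at most $s$. Define
  $$F(x)=\bigcup_{t\in R(x)}S(t).$$
  Then $|F(x)|\le ks$, and $R(x)\subseteq F(x)$ because $t\in S(t)$. Let $c$
  respect $F$, and let $uv$ be an edge with $u<v$. Since $u\in R(v)$, we have
  $c(u)\ne c(v)$.

  Suppose that $u$ and $v$ are not twins. Some $w\in S(u)$ lies in exactly one
  of $N[u]$ and $N[v]$. Let $x$ be any vertex of the other one, so that
  $x\neq w$. The set $\{u,v,w,x\}$ induces a connected subgraph, so
  by~\eqref{eq:min} its minimum $t$ lies in both $R(x)$ and $R(w)$. Moreover
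  $t\ne v$, since $u<v$.
  \begin{itemize}
  \item If $t=u$ or $t=w$, then $w\in S(t)\subseteq F(x)$.
  \item If $t=x$, then $x\in R(w)\subseteq F(w)$.
  \end{itemize}
  In both cases $c(x)\ne c(w)$. Hence exactly one of $u$ and $v$ sees the color
  $c(w)$.
\end{proofof}

\section{Low tree-depth colorings}\label{sec:td}

The \emph{tree-depth} $\td(G)$ is the least number of levels in a rooted forest
on $V$ such that every edge of $G$ joins a vertex to one of its ancestors.
Ordering the vertices level by level makes the minimum of any connected set an
ancestor of its other vertices, whence $\wcol_3(G)\le\td(G)$. Let
$\chi_3^{\td}(G)$ be the least number of colors in a coloring where any
$i\le 3$ classes induce a graph of tree-depth at most $i$.

The explicit form of Corollary~\ref{cor:main} in~\cite{GPP13} is
$\lid(G)\le 6^{\binom q3}$, where $q=\chi_3^{\td}(G)$. (It is to be read for
$q\ge3$, as $K_2$ shows.) Since $72m\le 6^m$ for all $m\ge 4$, the next theorem
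implies this inequality for every $q\ge 3$.

\begin{theorem}\label{thm:td}
  Let $q=\chi_3^{\td}(G)$. Then $\lid(G)\le 72\binom q3$ if $q\ge 4$, and
  $\lid(G)\le5$ if $q\le 3$.
\end{theorem}

We pass to triples of colors as in~\cite{GPP13}. The gain comes from taking a
union of constraint maps instead of a product of colorings. The case $q\le3$ is
a direct check, which borrows from~\cite{GPP13} the device of renaming colors in
one component.

\medskip

\begin{proofof}{Theorem~\ref{thm:td}}
  Let $q\ge4$, and let $\alpha$ be a coloring attaining $\chi_3^{\td}(G)$. For
  each set $A$ of three colors, the graph $H_A=G[\alpha^{-1}(A)]$ has
  $\wcol_3(H_A)\le3$. Let $F_A$ be its constraint map of size $12$ given by
  Lemma~\ref{lem:witness} and Proposition~\ref{prop:main}. The map
  $x\mapsto\bigcup_{A\ni\alpha(x)}F_A(x)$ has size $12\binom{q-1}2$, so it is
  respected by a coloring $\beta$ with at most $24\binom{q-1}2$ colors. Then
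  $c=(\alpha,\beta)$ is proper, uses at most $72\binom q3$ colors, and restricts
  to a lid-coloring of every $H_A$. If $w$ distinguishes an edge $uv$, choose
  $A$ containing $\alpha(u)$, $\alpha(v)$ and $\alpha(w)$. The edge $uv$ is
  separated in $H_A$. No vertex outside $H_A$ shares a color with a vertex of
  $H_A$, so $uv$ is also separated in $G$.

  Now let $q\le3$, so that $\td(G)\le 3$. We may assume that $G$ is connected
  and has at least four vertices. There is a vertex $r$ such that every
  component of $G-r$ is a star (possibly $K_1$ or $K_2$). If possible, choose
  $r$ with $G-r$ disconnected. Color $r$ with $0$. In each star, use different
  colors from $\{1,2,3\}$ for the center, for one leaf, and for the set of
  remaining leaves, in such a way that a neighbor of $r$ gets color $1$. In a
  star with at least two leaves, only the center sees all of $1,2,3$. In a star
  with one edge, the ends are twins or exactly one of them sees $0$. So only the
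  edges at $r$ are left.

  If $G-r$ is disconnected, rename color $1$ as $4$ in one star. Then $r$ is the
  only vertex that sees both $1$ and $4$. Otherwise $G-r$ is a single star, with
  center $p$ and at least two leaves. Every leaf is adjacent to $r$, or else we
  would have chosen $p$ in place of $r$. So $r$ sees both leaf colors while each
  leaf sees only one, and $r$ and $p$ are twins if they are adjacent.
\end{proofof}

\section{Minor closed classes of graphs}\label{sec:minor}

For the usual minor closed classes, explicit bounds on $\wcol_3$ are available.
We use the case $r=3$ of results of van den Heuvel et al.~\cite{HOQRS17} (first
two items) and Grohe et al.~\cite{GKRSS18} (third item).

\begin{theorem}[\cite{HOQRS17,GKRSS18}]\label{thm:wcol}
  The weak $3$-coloring number of $G$ is at most
  \begin{itemize}
  \item $70$ if $G$ is planar;
  \item $7(n-3)\binom{n+1}3$ if $G$ has no $K_n$-minor, where $n\ge4$;
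  \item $\binom{t+3}3$ if $G$ has tree-width at most $t$.
  \end{itemize}
\end{theorem}

These translate into the following bounds.

\begin{corollary}
  The lid-chromatic number of $G$ is
  \begin{itemize}
  \item at most $699$ if $G$ is planar;
  \item $O(n^5\sqrt{\log n})$ if $G$ has no $K_n$-minor;
  \item less than $2(t+2)\binom{t+3}3$ if $G$ has tree-width at most $t$.
  \end{itemize}
\end{corollary}

\begin{proof}
  If every graph $G[N[u]]$ has a vertex of degree at most $d$, then
  Lemmas~\ref{lem:greedy} and~\ref{lem:witness} and
  Proposition~\ref{prop:main} give $\lid(G)\le 2(d+2)\,\wcol_3(G)-1$. In a
  planar graph, $G[N(u)]$ is outerplanar, so it is empty or has a vertex of
  degree at most $2$. Thus $d=3$ works, and $2\cdot5\cdot70-1=699$. Graphs with
  no $K_n$-minor have minimum degree $O(n\sqrt{\log n})$~\cite{K84,T84}, and
  graphs of tree-width at most $t$ have minimum degree at most $t$. We conclude
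  with Theorem~\ref{thm:wcol}.
\end{proof}

The planar bound does not use the Four Color Theorem. For graphs with no
$K_n$-minor, the recursion of~\cite{GPP13} yields $2^{O(n^2\log n)}$ colors. For
chordal graphs with clique number $\omega$, the third item gives
$\lid=O(\omega^4)$, which is still far from the bound $2\omega$ conjectured
in~\cite{EGMOP12}.

\begin{thebibliography}{99}

\bibitem{B72} J.~A. Bondy. Induced subsets. \emph{J. Combin. Theory Ser. B},
  12:201--202, 1972.

\bibitem{EGMOP12} L.~Esperet, S.~Gravier, M.~Montassier, P.~Ochem and
  A.~Parreau. Locally identifying coloring of graphs. \emph{Electron. J.
  Combin.}, 19(2):\#P40, 2012.

\bibitem{FHLPP12} F.~Foucaud, I.~Honkala, T.~Laihonen, A.~Parreau and
  G.~Perarnau. Locally identifying colourings for graphs with given maximum
  degree. \emph{Discrete Math.}, 312:1832--1837, 2012.

\bibitem{GU25} M.~Goetze and T.~Ueckerdt. The $r$-dynamic chromatic number is
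  bounded in the strong $2$-coloring number. arXiv:2501.13617, 2025.

\bibitem{GPP13} D.~Gon\c{c}alves, A.~Parreau and A.~Pinlou. Locally identifying
  coloring in bounded expansion classes of graphs. \emph{Discrete Appl. Math.},
  161(18):2946--2951, 2013. arXiv:1212.5468.

\bibitem{GKRSS18} M.~Grohe, S.~Kreutzer, R.~Rabinovich, S.~Siebertz and
  K.~Stavropoulos. Coloring and covering nowhere dense graphs. \emph{SIAM J.
  Discrete Math.}, 32(4):2467--2481, 2018.

\bibitem{HOQRS17} J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz,
  R.~Rabinovich and S.~Siebertz. On the generalised colouring numbers of graphs
  that exclude a fixed minor. \emph{European J. Combin.}, 66:129--144, 2017.

\bibitem{H22} R.~Hickingbotham. Odd colourings, conflict-free colourings and
  strong colouring numbers. arXiv:2203.10402, 2022.

\bibitem{KY03} H.~A. Kierstead and D.~Yang. Orderings on graphs and game
  coloring number. \emph{Order}, 20:255--264, 2003.

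\bibitem{K84} A.~V. Kostochka. Lower bound of the Hadwiger number of graphs by
  their average degree. \emph{Combinatorica}, 4:307--316, 1984.

\bibitem{L22} C.-H. Liu. Proper conflict-free list-coloring, odd minors,
  subdivisions, and layered treewidth. arXiv:2203.12248, 2022.

\bibitem{NO08} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. Grad and classes
  with bounded expansion I. Decompositions. \emph{European J. Combin.},
  29:760--776, 2008.

\bibitem{T84} A.~Thomason. An extremal function for contractions of graphs.
  \emph{Math. Proc. Cambridge Philos. Soc.}, 95:261--265, 1984.

\bibitem{Z09} X.~Zhu. Colouring graphs with bounded generalized colouring
  number. \emph{Discrete Math.}, 309:5562--5568, 2009.

\end{thebibliography}

\end{document}
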